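\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\StMod}{\textup{StMod}}
\newcommand{\stmod}{\textup{stmod}}
\newcommand{\thick}{\textup{thick}}
\newcommand{\Ext}{\textup{Ext}}
\newcommand{\Tate}{\widehat{\textup{H}}}
\newcommand{\res}{{\downarrow}_S}
\newcommand{\lstk}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title[Freyd's generating hypothesis via Tate duality]{Freyd's generating hypothesis for finite groups via Tate duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chebolu, Christensen and Min\'a\v{c} proved that a finite group with periodic cohomology satisfies the generating hypothesis in characteristic $p$ exactly when its Sylow $p$-subgroup has order $2$ or $3$, and that every module in the principal block is then stably a sum of suspensions of the trivial module. We give a short proof of their theorem by restricting a single map, the Tate cohomology class of degree $-1$, to the Sylow subgroup. The proof needs no structure theory of cyclic blocks, and it applies to all finite groups, periodic or not.
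\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Freyd's generating hypothesis (GH) \cite{Freyd} asserts that stable homotopy is a faithful functor on finite spectra. It has the following analogue for a finite group $G$ and a field $k$ whose characteristic $p$ divides $|G|$. Let $\StMod(kG)$ be the stable category of all $kG$-modules, and let $\thick_G(k)$ be the thick subcategory generated by the trivial module. A map is a \emph{ghost} if it induces zero on Tate cohomology, and the GH for $kG$ says that every ghost in $\thick_G(k)$ is zero. Benson, Chebolu, Christensen and Min\'a\v{c} \cite{BCCM} settled the GH for $p$-groups. Chebolu, Christensen and Min\'a\v{c} \cite[Thm.~1.1]{CCM} then proved the theorem below for groups with periodic cohomology, and Carlson, Chebolu and Min\'a\v{c} \cite{CarCM} removed that hypothesis. The purpose of this paper is to give a simpler proof.

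\begin{thm}\label{main}
Let $G$ be a finite group, let $k$ be a field of characteristic $p$ dividing $|G|$, and let $B_0$ be the principal block of $kG$. The following are equivalent.
\begin{enumerate}
\item A Sylow $p$-subgroup of $G$ is isomorphic to $C_2$ or $C_3$.
\item Tate cohomology is faithful on $\thick_G(k)$; that is, the GH holds.
\item Each object of $\thick_G(k)$ is a direct sum of suspensions of $k$.
\item Tate cohomology is faithful on the stable category $\StMod(B_0)$ of all $B_0$-modules.
\item Each object of $\StMod(B_0)$ is a direct sum of suspensions of $k$.
\end{enumerate}
\end{thm}

The substantial implications are $(1)\Rightarrow(5)$ and $(3)\Rightarrow(1)$. The proof of the first in \cite{CCM}, on which \cite{CarCM} also relies, extends scalars and passes to a Sylow normaliser by Brauer's third main theorem and the Green correspondence. It then counts indecomposable modules, using the Schur--Zassenhaus theorem, Swan's formula for the period and the structure of cyclic blocks, and it reaches infinite-dimensional modules through a theorem of Ringel and Tachikawa. (One of its lemmas is corrected in \cite[\S4.1]{CW}.) The second implication is deduced in \cite{CCM} from Webb's theorem on the indecomposability of the heart of the projective cover of $k$. In \cite{CarCM} it is split into cyclic, quaternion and non-periodic cases, the last of which uses support varieties. Both arguments depend on the classification of groups with periodic cohomology.

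None of these results is used here. Let $q$ be the order of a Sylow $p$-subgroup $S$. Tate duality provides a non-zero map $\eta\colon k\to\Omega k$, and both implications come from the observation that, over $S$, the cone of $\eta$ is a module of dimension $q-2$. If $q\le3$, this forces the cone over $G$ to be $0$ or $\Omega^2k$. The Tate cohomology of every module is then free, and (5) follows. Conversely, if (3) holds and $q>2$, then the cone leads to a subspace of $kS$ of dimension $q-2$ on which $S$ acts trivially, and so $q=3$.

Several ingredients come from earlier work. The cone of $\eta$ is the heart studied in \cite[\S5]{CCM}. The comparison of a submodule of $kS$ with the dimensions of the $\Omega^ik$ appears in \cite[\S3]{ghosts}, where it is combined with Jennings' formula and a separate treatment of the Klein four group. Fibres of cohomology classes are restricted to $S$ in \cite{CarCM}, and our proof of $(2)\Rightarrow(3)$ is the almost split sequence argument of that paper, phrased in terms of duality. Hovey and Lockridge \cite{HL} related the GH in abstract triangulated categories to freeness over graded fields and exterior algebras. Triangles of the kind found in Proposition~\ref{free} occur in their work, as does the standard passage from free cohomology to a splitting. Lemma~\ref{simples} has a counterpart for normal cyclic Sylow subgroups in \cite[\S5]{CW}. What appears to be new is the direct proof of freeness, its use to identify the simple $B_0$-modules, and the two-step argument that removes all case distinctions from $(3)\Rightarrow(1)$.

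Section~\ref{sec:prelim} lists the background, introduces $\eta$ and deals with the formal implications. Section~\ref{sec:examples} gives examples, on which the proof does not depend. We prove $(1)\Rightarrow(5)$ in Section~\ref{sec:holds} and $(3)\Rightarrow(1)$ in Section~\ref{sec:fails}.

Throughout, $S$ and $q$ are as above and $[M,N]$ is the space of stable maps from $M$ to $N$. Maps, isomorphisms and decompositions are taken in the stable category unless we say otherwise. The \emph{suspensions} of $k$ are the modules $\Omega^ik$ for $i\in\mathbb Z$, chosen without projective summands. Thus $\Tate^i(G,M)=[\Omega^ik,M]$ and $[\Omega^ik,\Omega^ik]=k$.

\section{Background from representation theory}\label{sec:prelim}

\subsection{Standard facts}

In addition to the triangulated structure of the stable category, we use the following facts, which hold over every field. General references are \cite{Benson,Carlson}.

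\begin{enumerate}
\item[(A)] \emph{Transfer.} Restriction $M\mapsto M\res$ is a triangulated functor. It is faithful, because restriction followed by transfer is multiplication by $[G:S]$. It therefore detects zero objects and, by taking cones, isomorphisms. In particular, if $X\res\cong k\cong Y\res$, then every non-zero map $X\to Y$ is an isomorphism.

\item[(B)] \emph{Tate duality} \cite[\S2]{Lin}. For finite-dimensional $M$ and $N$ there is a natural isomorphism $[N,\Omega M]\cong[M,N]^*$. By Yoneda's lemma, this gives a linear form $t_M$ on $[M,\Omega M]$ such that the pairing
\[
[N,\Omega M]\times[M,N]\longrightarrow k,\qquad (g,f)\longmapsto t_M(gf),
\]
is perfect for every finite-dimensional $N$.

\item[(C)] \emph{Krull--Schmidt.} A finite-dimensional indecomposable module has a local endomorphism ring. Stably isomorphic finite-dimensional modules without projective summands are isomorphic as modules.

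\item[(D)] \emph{Blocks are connected.} Every simple $B_0$-module is joined to $k$ by a chain of simple modules in which any two neighbours $L$, $L'$ satisfy $\Ext^1(L,L')\ne0$ or $\Ext^1(L',L)\ne0$.
\end{enumerate}

\subsection{The class of degree \texorpdfstring{$-1$}{-1}}

By (B), the space $[k,\Omega k]$ is one-dimensional. Fix a non-zero element $\eta$ of it and an exact triangle
\begin{equation}\label{triangle}
k\lstk{\eta}\Omega k\lstk{\pi}H\longrightarrow\Omega^{-1}k
\end{equation}
in $\thick_G(k)$. We also write $\eta$ for its shifts $\Omega^{i-1}k\to\Omega^ik$, and so regard it as an element of $\Tate^{-1}(G,k)$.

\begin{lemma}\label{cone}
The restriction $H\res$ is stably isomorphic to a $kS$-module of dimension $q-2$. If $q>2$, then $\eta$ is not invertible and $\pi\ne0$.
\end{lemma}

\begin{proof}
Over $S$, the object $\Omega k$ is represented by the augmentation ideal $I\subset kS$, of dimension $q-1$. By (A), $\eta\res$ is represented by a non-zero homomorphism $k\to I$. This is injective, so its cokernel represents $H\res$. If $q>2$, the cokernel is not projective, since projective $kS$-modules are free. Hence $H\ne0$ and $\eta$ is not invertible. As $k$ is indecomposable, $\eta$ is not a split epimorphism either, which means that $\pi\neq0$.
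\end{proof}

\subsection{Reduction of Theorem~\ref{main} to two implications}

\begin{prop}[\cite{CarCM}]\label{ghost}
Let $M$ be a finite-dimensional indecomposable non-projective module which is not a suspension of $k$. Then there is a non-zero ghost $M\to\Omega M$.
\end{prop}

\begin{proof}
The ring $[M,M]$ is local, so (B) gives a non-zero $\phi\colon M\to\Omega M$ with $t_M(\phi e)=0$ for every non-invertible $e\in[M,M]$. Let $x\colon\Omega^ik\to M$ be any map. For each $y\colon M\to\Omega^ik$ the composite $xy$ is non-invertible, since $M$ is not a summand of the indecomposable object $\Omega^ik$. Thus $t_M(\phi xy)=0$ for all $y$, and $\phi x=0$ by (B).
\end{proof}

Applying this to the indecomposable summands of an object of $\thick_G(k)$ proves $(2)\Rightarrow(3)$. A ghost out of a sum of suspensions of $k$ vanishes on each summand, so $(5)\Rightarrow(4)$. Also $(4)\Rightarrow(2)$, because $\thick_G(k)\subseteq\StMod(B_0)$. Theorems~\ref{holds} and~\ref{fails} below close the cycle
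\[
(1)\Rightarrow(5)\Rightarrow(4)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1).
\]

\section{Examples}\label{sec:examples}

If $P$ is the projective cover of $k$, then $\eta$ is the inclusion of $\operatorname{soc}P$ in $\operatorname{rad}P$, and $H$ is the quotient. Two small computations of $H$ show what to expect.

\subsection{The alternating group \texorpdfstring{$A_5$ when $p=3$}{A5 when p=3}}

Here $P$ is the permutation module on six points. It is uniserial with factors $k$, $L$, $k$, where $\dim L=4$, so $H=L$. The projective cover of $L$ is uniserial with factors $L$, $k$, $L$, and so $\Omega^2k\cong L$ as well. In Section~\ref{sec:holds} the isomorphism $H\cong\Omega^2k$ is obtained for every group with $q=3$, with no information about its projective modules.

\subsection{The groups of order four when \texorpdfstring{$p=2$}{p=2}}

For $C_4$, the module $H$ is indecomposable of dimension $2$, while the suspensions of $k$ have odd dimension. So $H$ violates (3). For $C_2\times C_2$ we have $H=k\oplus k$, which does not. However, the two components of $\pi$ are now surjections $\Omega k\to k$, and the kernel of either is indecomposable of dimension $2$. Section~\ref{sec:fails} takes this second step for all groups at once.

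\section{Groups for which the GH holds}\label{sec:holds}

In this section $q$ is $2$ or $3$. Let $R=\Tate^*(G,k)$. This is a graded-commutative ring, and it acts on the right of $\Tate^*(G,M)$ by composition. Recall that a \emph{graded field} is a non-zero graded-commutative ring whose non-zero homogeneous elements are invertible. Every graded module over a graded field has a homogeneous basis, by the usual proof for vector spaces.

\subsection{Tate cohomology is free}

\begin{prop}\label{free}
For every $kG$-module $M$, of any dimension, $V=\Tate^*(G,M)$ is a free graded $R$-module.
\end{prop}

\begin{proof}
If $q=2$, then every $\Omega^ik$ restricts to $k$ on $S$. So $R$ is a graded field by (A), and we are done.

Let $q=3$. Now every $\Omega^{2i}k$ restricts to $k$, so the even part $K$ of $R$ is a graded field by (A). By Lemma~\ref{cone}, $\eta$ is not invertible. If $\rho\in R$ has odd degree, then $\rho\eta$ is therefore a non-invertible homogeneous element of $K$, and so $\rho\eta=0$.

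In particular $\eta^2=0$. By \eqref{triangle}, the map $\eta\colon\Omega k\to\Omega^2k$ thus equals $u\pi$ for some $u\colon H\to\Omega^2k$, necessarily non-zero. By Lemma~\ref{cone}, $H\res$ is represented by a one-dimensional module, which is trivial as $S$ is a $p$-group. So $u$ is an isomorphism by (A), and
\[
k\lstk{\eta}\Omega k\lstk{\eta}\Omega^2k
\]
are consecutive maps in an exact triangle. Applying $[-,\Omega^jM]$ for all $j$ gives
\begin{equation}\label{exact}
\{v\in V: v\eta=0\}=V\eta.
\end{equation}
Since $\eta$ annihilates the odd part of $R$, the case $M=k$ shows that $R=K\oplus K\eta$.

For general $M$, choose homogeneous elements $x_j\in V$ whose images form a $K$-basis of $V/V\eta$. By \eqref{exact}, multiplication by $\eta$ is a $K$-linear bijection $V/V\eta\to V\eta$, so the $x_j\eta$ form a $K$-basis of $V\eta$. The $x_j$ and the $x_j\eta$ together are then a $K$-basis of $V$. Hence the $x_j$ are an $R$-basis.
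\end{proof}

\subsection{The principal block}

\begin{lemma}\label{simples}
Every simple $B_0$-module is a suspension of $k$.
\end{lemma}

\begin{proof}
First let $L$ be a simple module with $\Tate^*(G,L)\ne0$. By Proposition~\ref{free} there is a map $x\colon\Omega^ik\to L$ with $x\eta\ne0$, namely any basis element. By (B) with $M=\Omega^{i-1}k$ and $N=L$, there is a map $y\colon L\to\Omega^ik$ with $yx\eta\ne0$. So $yx$ is a non-zero scalar, and $\Omega^ik$ is a summand of $L$. Thus $L\cong\Omega^ik$.

Next, for any simple module $L'$ we have
\[
\Ext^1(\Omega^ik,L')\cong\Tate^{i+1}(G,L'),\qquad
\Ext^1(L',\Omega^ik)\cong[L',\Omega^{i-1}k]\cong\Tate^{i-2}(G,L')^*,
\]
the last by (B). If either group is non-zero, then $L'$ is a suspension of $k$ by the first paragraph. The lemma follows by induction along the chains in (D).
\end{proof}

\begin{thm}\label{holds}
If $q$ is $2$ or $3$, then every $B_0$-module $M$ is stably isomorphic to a direct sum of suspensions of $k$.
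\end{thm}

\begin{proof}
A homogeneous $R$-basis of $\Tate^*(G,M)$ defines a map $f\colon\bigoplus_j\Omega^{i_j}k\to M$ in $\StMod(B_0)$. Tate cohomology commutes with direct sums, so $f$ induces an isomorphism on it. The cone of $f$ is therefore a $B_0$-module $C$ with $\Tate^*(G,C)=0$. By Lemma~\ref{simples}, $\Ext^1(L,C)=0$ for every simple $B_0$-module $L$. By induction on length, $\Ext^1(B_0/J,C)=0$ for every left ideal $J$ of $B_0$. So $C$ is injective by Baer's criterion, and $f$ is a stable isomorphism.
\end{proof}

\section{Groups for which the GH fails}\label{sec:fails}

We now allow $q$ to be arbitrary, and show that (3) cannot hold when $q\ge4$. The sums in (3) are automatically finite, as $[M,M]$ is finite-dimensional for $M$ in $\thick_G(k)$.

\begin{lemma}\label{small}
Let $X$ be a finite direct sum of suspensions of $k$, and suppose that $X\res$ is stably isomorphic to a $kS$-module $W$ of dimension $q-2$. Then each of these suspensions restricts stably to $k$, and $S$ acts trivially on $W$.
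\end{lemma}

\begin{proof}
Write $X=\bigoplus_j\Omega^{i_j}k$, and let $\Omega_S^ik$ denote the suspensions of $k$ over $S$. The module $W$ is too small to have a projective summand, so $W\cong\bigoplus_j\Omega_S^{i_j}k$ as modules, by (C). Projective $kS$-modules have dimension divisible by $q$, so $\dim\Omega_S^ik\equiv(-1)^i \pmod q$. Each summand of $W$ thus has dimension $1$ or at least $q-1$. Only the first is possible, and a one-dimensional $kS$-module is trivial.
\end{proof}

\begin{thm}\label{fails}
If every object of $\thick_G(k)$ is a direct sum of suspensions of $k$, then $q\le3$.
\end{thm}

\begin{proof}
We may assume that $q>2$. Write $H$ as a sum of suspensions of $k$. By Lemmas~\ref{cone} and~\ref{small}, each of them restricts to $k$ on $S$. Since $\pi\ne0$, some component of $\pi$ is a non-zero map
\[
\zeta\colon\Omega k\longrightarrow\Omega^ik\qquad\text{with}\qquad(\Omega^ik)\res\cong k.
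\]
By (A), $\zeta\res$ is represented by a non-zero homomorphism $I\to k$, where $I\subset kS$ is the augmentation ideal. This homomorphism is surjective, so its kernel $W$ has dimension $q-2$ and represents the restriction of the fibre of $\zeta$. That fibre lies in $\thick_G(k)$, so it too is a sum of suspensions of $k$. By Lemma~\ref{small}, $S$ acts trivially on $W$. But $W\subset kS$, and the only elements of $kS$ fixed by $S$ are the scalar multiples of $\sum_{s\in S}s$. Hence $q-2\le1$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
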